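\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\vtg}{{\!\vartriangle\!}}
\newcommand{\afgl}{\widehat{\mathfrak{gl}}_n}
\newcommand{\U}{\mathcal U(\afgl)}
\newcommand{\UZ}{\mathcal U_\Z(\afgl)}
\newcommand{\UG}{\widetilde{\mathcal U}_\Z(\afgl)}
\newcommand{\Uk}{\mathcal U_\kk(\afgl)}
\newcommand{\uh}{\mathtt u_\vtg(n)_h}
\newcommand{\KZ}{\mathsf K_\vtg(n)_\Z}
\newcommand{\Kh}{\mathscr K'_\vtg(n)_h}
\newcommand{\Sr}{\mathcal S_\vtg(n,r)}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sI}{\mathcal I}
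\newcommand{\sO}{\mathcal O}
\newcommand{\Th}{\Theta}
\newcommand{\tTh}{\widetilde\Theta}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\tr}[1]{{}^t\!#1}
\newcommand{\cf}[1]{\langle #1\rangle_{A,B}}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[The hyperalgebra of $\afgl$]{Generating functions and the hyperalgebra of the loop algebra $\afgl$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kk$ be a commutative ring of prime characteristic $p$. Fu realized the subalgebras $\uh$ of the hyperalgebra $\Uk$ as algebras of Beilinson--Lusztig--MacPherson type, with bases indexed by periodic matrices whose diagonal entries are read modulo $p^h$. We give a short proof of this theorem. The structure constants of both algebras are read off from the product of two generic matrices, and the isomorphism is the change of coordinates from the entries of $g-1$ to the entries of $g$. No multiplication formulas for generators are needed. The same method shows that the Garland integral form of $\U$ is the integral form defined by Ringel--Hall algebras.
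\end{abstract}
\maketitle

\section{Introduction}

To realize an algebra given by generators is to produce a concrete model of it with an explicit basis. Ringel \cite{Ri90} did this for positive parts of quantum groups by means of Hall algebras, and Beilinson--Lusztig--MacPherson (BLM) \cite{BLM} did it for the whole of quantum $\mathfrak{gl}_n$ by stabilizing the multiplication of $q$-Schur algebras. For the loop algebra $\afgl$, affine Schur algebras play the same role. They were used to realize the enveloping algebra $\U$ in \cite{DDF}, and an integral form $\UZ$ in \cite{Fu13,Fu18}.

In characteristic $p$, the hyperalgebra of a semisimple group is the union of the finite dimensional subalgebras studied by Humphreys \cite{Hum}. Quantum versions of these subalgebras were realized in type $A$ in \cite[\S6]{BLM} and \cite{Fu15}. Fu \cite{Fu19} introduced their affine analogues $\uh\subseteq\UZ\ot\kk$, together with algebras $\Kh$ of BLM type. His main theorem \cite[Th.~7.3]{Fu19} is an explicit isomorphism $\uh\cong\Kh$.

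The proof in \cite{Fu19}, the only one we know of, begins with a double coset computation of the product of $[kE_{i,j}+\diag(\la)]$ with an arbitrary basis element of an affine Schur algebra. This formula is transported to $\UZ$ and to the stabilization algebra. It is then combined with several triangular relations, with congruences for binomial coefficients, and with the realization and integrality theorems of \cite{DDF,Fu13}. The isomorphism is finally checked on generators.

We prove the same theorem in Theorem \ref{main} without computing any of these products. For a periodic matrix $g$, the sequence $\gamma(g)=(g^{\ot r})_{r\geq0}$ is multiplicative in $g$. Its coefficients, when it is expanded in the entries of $g$, are the standard basis elements of the affine Schur algebras. When it is expanded in the entries of $g-1$, they form a basis of $\UZ$ (Theorem \ref{UZ}). Now restrict to matrices with $g_{i,j}^{p^h}=\delta_{i,j}$. The second expansion then involves exactly a basis of $\uh$ (Proposition \ref{uh}), while monomials in the entries of $g$ give the multiplication of $\Kh$ (Lemma \ref{gamma'}). Fu's isomorphism is the binomial theorem relating the two. In \S4, which is not needed for the main theorem, we also recover the equality of $\UZ$ with Garland's form \cite[Th.~5.8]{Fu19}.

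The ideas behind the method are classical. The description of Schur algebras by the coefficients of $g^{\ot r}$ goes back to Schur (see \cite[Ch.~2]{Gr80}). Its affine version is due to Yang \cite{Ya}, and Fu \cite{Fu26} has recently used the action of loop semigroups on tensor space to study affine Schur--Weyl duality. Expanding at $g=1$ and imposing $g_{i,j}^{p^h}=\delta_{i,j}$ is the usual construction of the distribution algebra of a Frobenius kernel \cite[I.7, I.9]{Ja}. In finite type, a product rule in which one diagonal entry is a parameter appears in \cite{DK}. The fixed point count in Lemma \ref{Hall} is a standard device, and its outcome is the Hall algebra over $\mathbb F_1$ considered in \cite{Sz}. What we add is the observation that the stabilization algebra obeys Schur's product rule with negative diagonal exponents (Lemma \ref{K}), and the resulting proof. We use no result of \cite{Fu19}, and none of the realization or integrality theorems mentioned above. Only the standard facts needed to define the algebras are quoted.

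\begin{Not}
Fix $n\geq2$ and put $\sI=\{1,\dots,n\}\times\Z$. For a commutative ring $R$, let $M(R)$ be the ring of matrices $g=(g_{i,j})_{i,j\in\Z}$ over $R$ with $g_{i+n,j+n}=g_{i,j}$ and with finitely many nonzero entries in each row. Let $E_{i,j}\in M(R)$ have entry $1$ in the positions $(i+sn,j+sn)$, $s\in\Z$, and $0$ elsewhere. The $E_{i,j}$ with $(i,j)\in\sI$ form a basis of $M(R)$, and the loop algebra $\afgl$ is $M(\Q)$ with the commutator bracket.

Let $\tTh\subset M(\Z)$ consist of the matrices with nonnegative off-diagonal entries, and $\Th$ of those with all entries nonnegative. Let $\Th^\pm$ and $\Th^+$ consist of the matrices in $\Th$ that have zero diagonal and that are strictly upper triangular, respectively. For $A=(a_{i,j})\in\tTh$, we write $\ro(A),\co(A)\in\Z^n$ for the vectors of row and column sums, and $\tr A$ for the transpose. We put
\[
\sg(A)=\sum_{(i,j)\in\sI}a_{i,j},\qquad g^A=\prod_{(i,j)\in\sI}g_{i,j}^{\,a_{i,j}}\in R\qquad(g\in M(R)).
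\]
The scalar $g^A$ is defined for $A\in\Th$, and for all $A\in\tTh$ if the $g_{i,i}$ are units. For $\la,\mu\in\N^n$ let $\binom\mu\la=\prod_i\binom{\mu_i}{\la_i}$.

Throughout, $\kk$ is a commutative ring of prime characteristic $p$ (see Remark \ref{prime}), $h\geq1$, and $q=p^h$. Let $\Th_h$ be the set of $A\in\Th$ with all entries less than $q$, and $\tTh_h$ the set of $A\in\tTh$ with all off-diagonal entries less than $q$.
\end{Not}

\section{Two product rules in affine Schur algebras}

Let $r\geq1$, and let $\fS_{\vtg,r}$ be the group of bijections $w:\Z\to\Z$ with $w(s+r)=w(s)+r$. For $\la\in\N^n$ with sum $r$, cut $\Z$ into consecutive intervals $R^\la_k$ ($k\in\Z$) such that $R^\la_1,\dots,R^\la_n$ cover $\{1,\dots,r\}$ and have sizes $\la_1,\dots,\la_n$, and $R^\la_{k+n}=R^\la_k+r$. Let $\fS_\la$ be the Young subgroup preserving these intervals, and $x_\la$ the sum of its elements. The affine Schur algebra is
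\[
\Sr=\End_{\Z\fS_{\vtg,r}}\Big(\bigoplus_\la x_\la\Z\fS_{\vtg,r}\Big).
\]
Attaching the matrix $A=(|R^\la_k\cap dR^\mu_l|)_{k,l}$ to $(\la,\fS_\la d\fS_\mu,\mu)$ gives a bijection from such triples to the matrices $A\in\Th$ with $\sg(A)=r$. Let $[A]$ send $x_\mu$ to the sum of the elements of $\fS_\la d\fS_\mu$, and kill the other summands. The $[A]$ form a $\Z$-basis of $\Sr$; see \cite[Th.~2.2.4]{Gr99} and \cite[\S7.4]{VV}. (They are denoted $[A]_1$ in \cite{Fu19}.) For $r=0$ the algebra is $\Z$, with basis $[0]$.

Put $\hS_R=\prod_{r\geq0}(R\ot\Sr)$. Infinite sums in $\hS_R$ will always have finitely many terms in each degree $r$. For $g\in M(R)$ define
\[
\gamma(g)=\sum_{A\in\Th}g^A[A]\in\hS_R.
\]
Let $\Omega$ be the free $\Z$-module with basis $\omega_i$ ($i\in\Z$), and let $g$ act on $R\ot\Omega$ by $g\omega_j=\sum_ig_{i,j}\omega_i$.

\begin{Lem}\label{gamma}
The algebra $R\ot\Sr$ acts faithfully on $R\ot\Omega^{\ot r}$ in such a way that the component of $\gamma(g)$ in degree $r$ acts as $g^{\ot r}$. Hence $\gamma(g)\gamma(g')=\gamma(gg')$ for all $g,g'\in M(R)$.
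\end{Lem}

\begin{proof}
Let $r\geq1$. Index the basis vectors $\omega_\bi=\omega_{\bi(1)}\ot\cdots\ot\omega_{\bi(r)}$ by the maps $\bi:\Z\to\Z$ with $\bi(s+r)=\bi(s)+n$. The group $\fS_{\vtg,r}$ acts on these maps by composition. The maps $\bi_\la$ taking the value $k$ on $R_k^\la$ represent the orbits, and the stabilizer of $\bi_\la$ is $\fS_\la$. So $x_\la w\mapsto\omega_{\bi_\la w}$ identifies $\bigoplus_\la x_\la\Z\fS_{\vtg,r}$ with $\Omega^{\ot r}$.

The matrix $A(\bi,\bj)=\sum_{s=1}^rE_{\bi(s),\bj(s)}$ has entries $|\bi^{-1}(k)\cap\bj^{-1}(l)|$. It is therefore constant on orbits of pairs, and $A(\bi_\la d,\bi_\mu)$ is the matrix attached to $\fS_\la d\fS_\mu$. The definition of $[A]$ now reads
\begin{equation}\label{action}
[A]\,\omega_\bj=\sum_{\bi:\,A(\bi,\bj)=A}\omega_\bi.
\end{equation}
Thus the $[A]$ act by matrices of zeros and ones with disjoint supports, and the action is faithful over any $R$. Finally, $g^{\ot r}\omega_\bj=\sum_\bi g^{A(\bi,\bj)}\omega_\bi$.
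\end{proof}

Each element of $\Th$ is uniquely of the form $A+\diag(\la)$ with $A\in\Th^\pm$ and $\la\in\N^n$. We set
\[
\{A+\diag(\la)\}=\sum_{\mu\in\N^n}\binom\mu\la[A+\diag(\mu)];
\]
this is the element $A\{\la\}$ of \cite{Fu19}. For $B\in\Th$, the element $\{B\}$ vanishes in degrees less than $\sg(B)$ and equals $[B]$ in degree $\sg(B)$. So the $\{B\}$ are linearly independent in $\hS_R$ for every $R$. The binomial theorem, applied to the diagonal entries of $g$, gives
\begin{equation}\label{taylor}
\gamma(g)=\sum_{A\in\Th}(g-1)^A\{A\}.
\end{equation}
In particular $\{0\}=\gamma(1)=1$.

Take a finite set $F\subset\sI$ containing all $(i,i)$, and form the generic matrices
\[
X=\sum_{(i,j)\in F}x_{i,j}E_{i,j},\qquad Y=\sum_{(i,j)\in F}y_{i,j}E_{i,j}
\]
with commuting indeterminates $x_{i,j},y_{i,j}$. For arbitrary $i,j\in\Z$, the symbols $x_{i,j},y_{i,j}$ denote the entries of $X,Y$. Write $\cf f$ for the coefficient of the monomial $X^AY^B$ in $f$. When $A$ and $B$ are given, we always take $F$ large enough to contain their supports. The coefficients below do not depend on this choice, because shrinking $F$ only sets some indeterminates equal to zero. In an expression ``$c\{A\}+\text{lower terms}$'', the lower terms are an integral combination of elements $\{C\}$ with $\sg(C)<\sg(A)$.

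\begin{Prop}\label{rules}
For $A,B\in\Th$ we have
\begin{align}
[A][B]&=\sum_{C\in\Th}\cf{(XY)^C}\,[C],\label{rule1}\\
\{A\}\{B\}&=\sum_{C\in\Th}\cf{(X+Y+XY)^C}\,\{C\}\label{rule2}\\
&=\prod_{(i,j)\in\sI}\binom{a_{i,j}+b_{i,j}}{a_{i,j}}\{A+B\}+\text{lower terms}.\label{lead}
\end{align}
In particular, if $A_1,\dots,A_s\in\Th$ have disjoint supports, then
\begin{equation}\label{disjoint}
\{A_1\}\cdots\{A_s\}=\{A_1+\dots+A_s\}+\text{lower terms}.
\end{equation}
\end{Prop}

\begin{proof}
Take the coefficient of $X^AY^B$ in $\gamma(X)\gamma(Y)=\gamma(XY)$ to get \eqref{rule1}. Do the same in $\gamma(1+X)\gamma(1+Y)=\gamma(1+X+Y+XY)$, using \eqref{taylor}, to get \eqref{rule2}. The polynomial $(X+Y+XY)^C$ is $(X+Y)^C$ plus terms of degree greater than $\sg(C)$, and it is zero unless $C$ is supported where $X+Y+XY$ is. Hence the sum \eqref{rule2} is finite and has the form \eqref{lead}.
\end{proof}

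\section{The integral form $\UZ$}

The actions of $\afgl$ on the spaces $\Q\ot\Omega^{\ot r}$ define an algebra homomorphism $\xi:\U\to\hS_\Q$. Indeed, $E_{i,j}$ acts as the coefficient of $u$ in $(1+uE_{i,j})^{\ot r}$, so $\xi(E_{i,j})=\{E_{i,j}\}$ by \eqref{taylor}. Ordered monomials in the $E_{i,j}$ span $\U$. By \eqref{lead}, the monomial with exponents $a_{i,j}$ is sent to $\prod a_{i,j}!\,\{A\}+\text{lower terms}$. Therefore $\xi$ maps $\U$ isomorphically onto the $\Q$-span of the $\{A\}$, and we identify the two.

Let $H_i=E_{i,i}$ and $\binom H\la=\prod_i\binom{H_i}{\la_i}$. The $[\diag(\mu)]$ are orthogonal idempotents with sum $1$, and $H_i=\sum_\mu\mu_i[\diag(\mu)]$. Hence
\begin{equation}\label{H}
\binom H\la=\{\diag(\la)\}.
\end{equation}

Consider the cyclic quiver with arrows $i\to i+1$ ($i\in\Z/n\Z$). Its indecomposable nilpotent representations are the uniserial modules $M^{i,j}$ ($i<j$), whose composition factors from the top down are $S_i,\dots,S_{j-1}$. For $A\in\Th^+$ put $M_A=\bigoplus_{(i,j)\in\sI,\,i<j}a_{i,j}M^{i,j}$. By \cite{Ri93} there are polynomials $f^C_{A,B}$ with integer coefficients such that, over any finite field $\mathbb F$, exactly $f^C_{A,B}(|\mathbb F|)$ submodules $N\subseteq M_C$ satisfy $N\cong M_B$ and $M_C/N\cong M_A$. The Ringel--Hall algebra at $v=1$ is the $\Q$-algebra $\mathfrak H$ with basis $u_A$ ($A\in\Th^+$) and product $u_Au_B=\sum_Cf^C_{A,B}(1)u_C$.

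The next lemma is known (see \cite[\S7.6]{VV} and \cite[\S6.1]{DDF}); we derive it from \eqref{rule2}.

\begin{Lem}\label{Hall}
There is a unique homomorphism $\theta^+:\mathfrak H\to\U$ with $\theta^+(u_{E_{i,j}})=E_{i,j}$ for $i<j$, and a unique antihomomorphism $\theta^-:\mathfrak H\to\U$ with $\theta^-(u_{E_{i,j}})=E_{j,i}$ for $i<j$. They are given by $\theta^+(u_A)=\{A\}$ and $\theta^-(u_A)=\{\tr A\}$.
\end{Lem}

\begin{proof}
For $A,B\in\Th^+$ we may take $X$ and $Y$ strictly upper triangular in \eqref{rule2}. Then only $C\in\Th^+$ occur, and the coefficient of $\{C\}$ is
\[
m=\Big\langle\prod_{(i,j)\in\sI,\ i<j}\Big(y_{i,j}+\sum_{i<k<j}x_{i,k}y_{k,j}+x_{i,j}\Big)^{c_{i,j}}\Big\rangle_{A,B}.
\]
Let $\ell$ be any prime, and choose $\mathbb F$ with $|\mathbb F|\equiv1\pmod\ell$. Scaling the indecomposable summands of $M_C$ independently by $\ell$-th roots of unity gives an action of an $\ell$-group on the submodules counted by $f^C_{A,B}(|\mathbb F|)$. A submodule is fixed exactly when it is a direct sum of submodules of these summands. The submodules of $M^{i,j}$ form the chain $M^{k,j}$ ($i\leq k\leq j$), with quotients $M^{i,k}$, where $M^{k,k}=0$. So there are exactly $m$ fixed points, and
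\[
f^C_{A,B}(1)\equiv f^C_{A,B}(|\mathbb F|)\equiv m\pmod\ell.
\]
As $\ell$ is arbitrary, $f^C_{A,B}(1)=m$. Thus $u_A\mapsto\{A\}$ is an injective homomorphism. By \eqref{action}, transposition of operators is an antiautomorphism that sends $[A]$ to $[\tr A]$, and hence $\{A\}$ to $\{\tr A\}$. This gives $\theta^-$. Both maps are unique since, by \eqref{lead}, the $u_{E_{i,j}}$ generate $\mathfrak H$.
\end{proof}

Write $u_A^\pm=\theta^\pm(u_A)$. By definition \cite{Fu13}, $\UZ$ is the $\Z$-span of the products $u_A^+\binom H\la u_B^-$ with $A,B\in\Th^+$ and $\la\in\N^n$.

\begin{Thm}[cf. \cite{Fu13,Fu18,Fu19}]\label{UZ}
$\UZ$ is a subring of $\U$ with $\Z$-basis $\{A\}$, $A\in\Th$.
\end{Thm}

\begin{proof}
By Lemma \ref{Hall}, \eqref{H} and \eqref{disjoint},
\[
u_A^+\binom H\la u_B^-=\{A+\diag(\la)+\tr B\}+\text{lower terms}.
\]
Every matrix in $\Th$ has the form $A+\diag(\la)+\tr B$. Induction on $\sg$ shows that $\UZ$ is the $\Z$-span of all $\{C\}$, and this span is a ring by \eqref{rule2}.
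\end{proof}

Since the $\{A\}$ stay linearly independent over every commutative ring $R$, we may regard $R\ot\UZ$ as a subalgebra of $\hS_R$.

\section{Comparison with the Garland form}

Let $D$ be the derivation of $\Q[t_1,t_2,\dots]$ with $Dt_m=mt_{m+1}$. Garland's polynomials \cite{Ga} are given by $\Lambda_0=1$ and $k\Lambda_k=(D+t_1)\Lambda_{k-1}$. The series $f=\exp(\sum_{m\geq1}t_mu^m/m)$ satisfies $\partial f/\partial u=(D+t_1)f$, so $f=\sum_k\Lambda_ku^k$. For $l\neq0$ let $\Psi_{i,l}(\Lambda_k)\in\U$ be obtained by substituting $E_{i,i+mln}$ for $t_m$. The Garland form $\UG$ is the subring of $\U$ generated by all $\Psi_{i,l}(\Lambda_k)$, all $\binom{H_i}k$, and all $E_{i,j}^k/k!$ with $i\not\equiv j\pmod n$.

\begin{Thm}\label{Garland}
We have $\UG=\UZ$.
\end{Thm}

\begin{proof}
Let $R=\Q[u]/(u^N)$ with $N$ arbitrary. For $z\in uM(R)$, let $e^z$ be the matrix exponential. On tensor space $\exp\xi(z)$ acts as $(e^z)^{\ot r}$, so $\exp\xi(z)=\sum_A(e^z-1)^A\{A\}$ by \eqref{taylor}.

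If $z=uE_{i,j}$ with $i\not\equiv j\pmod n$, then $e^z-1=uE_{i,j}$. Hence $E_{i,j}^k/k!=\{kE_{i,j}\}$ in $\U$. If $z=\sum_{m\geq1}u^mE_{i,i+mln}/m$, then $e^z=(1-uE_{i,i+ln})^{-1}=1+\sum_{m\geq1}u^mE_{i,i+mln}$. Hence
\[
\Psi_{i,l}(\Lambda_k)=\sum_{b_1+2b_2+\cdots=k}\Big\{\sum_mb_mE_{i,i+mln}\Big\}=\{kE_{i,i+ln}\}+\text{lower terms}.
\]
Together with \eqref{H}, this shows that $\UG\subseteq\UZ$, and that $\UG$ contains an element $\{kE_{i,j}\}+\text{lower terms}$ for all $i,j,k$. The reverse inclusion follows from \eqref{disjoint} by induction on $\sg$.
\end{proof}

\section{The subalgebras $\uh$ of the hyperalgebra}

The hyperalgebra of $\afgl$ is $\Uk=\kk\ot\UZ$. Following \cite{Fu19}, let $\uh$ be its $\kk$-subalgebra generated by $u^\pm_{kE_{i,j}}$ ($i<j$) and $\binom{H_i}k$ for $0\leq k<q$. By Lemma \ref{Hall} and \eqref{H}, these generators are just the elements $\{kE_{i,j}\}$ with $(i,j)\in\sI$ and $0\leq k<q$.

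For a commutative $\kk$-algebra $R$, put
\[
G_h(R)=\{g\in M(R)\mid g_{i,j}^q=\delta_{i,j}\text{ for all }i,j\}.
\]
Raising all entries to the $q$-th power is a ring endomorphism of $M(R)$. So $G_h(R)$ is closed under multiplication, and for $g\in G_h(R)$ the entries of $g-1$ have zero $q$-th power. Thus \eqref{taylor} becomes a finite sum
\begin{equation}\label{taylorh}
\gamma(g)=\sum_{A\in\Th_h}(g-1)^A\{A\}\qquad(g\in G_h(R)).
\end{equation}
We apply this over the ring
\[
\sO=\kk[x_{i,j},y_{i,j}\mid(i,j)\in F]\big/(x_{i,j}^q-\delta_{i,j},\ y_{i,j}^q-\delta_{i,j}),
\]
where $X$, $Y$ and $XY$ all lie in $G_h(\sO)$. Lemma \ref{gamma} gives, in $\sO\ot_\kk\Uk$,
\begin{equation}\label{key}
\sum_{A,B\in\Th_h}(X-1)^A(Y-1)^B\,\{A\}\{B\}=\gamma(XY).
\end{equation}
Since $x_{i,j}^q-\delta_{i,j}=(x_{i,j}-\delta_{i,j})^q$, and likewise for $y_{i,j}$, the monomials $(X-1)^A(Y-1)^B$ with $A,B\in\Th_h$ supported in $F$ form a $\kk$-basis of $\sO$.

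\begin{Prop}\label{uh}
The elements $\{A\}$, $A\in\Th_h$, form a $\kk$-basis of $\uh$.
\end{Prop}

\begin{proof}
Let $V$ be their span. The right side of \eqref{key} lies in $\sO\ot_\kk V$ by \eqref{taylorh}. Comparing coefficients shows that $V$ is a subalgebra, and so $\uh\subseteq V$. Conversely, for $A\in\Th_h$, \eqref{disjoint} gives
\[
\prod_{(i,j)\in\sI}\{a_{i,j}E_{i,j}\}=\{A\}+\text{lower terms},
\]
with the factors in any order. The left side lies in $\uh\subseteq V$, so the lower terms involve only matrices in $\Th_h$. By induction on $\sg(A)$, we get $\{A\}\in\uh$.
\end{proof}

\section{The algebra $\Kh$ and the realization of $\uh$}

We recall the stabilization algebra $\KZ$ from \cite[\S6]{Fu18}; it is the specialization at $v=1$ of the algebra of \cite[\S6]{DF}. Let $I$ be the identity matrix. For $A,B\in\tTh$ with $\co(A)=\ro(B)$ there are integer-valued polynomials $P^C_{A,B}$ ($C\in\tTh$), almost all zero, such that
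\[
[A+mI][B+mI]=\sum_CP^C_{A,B}(m)\,[C+mI]
\]
in the affine Schur algebras for all large $m$. The algebra $\KZ$ has $\Z$-basis $[A]$ ($A\in\tTh$). Its product is $[A][B]=\sum_CP^C_{A,B}(0)[C]$ if $\co(A)=\ro(B)$, and $[A][B]=0$ otherwise.

Let $\mathcal P$ be the ring of power series in the off-diagonal indeterminates $x_{i,j},y_{i,j}$ ($i\neq j$) with coefficients in $\Z[x_{i,i}^{\pm1},y_{i,i}^{\pm1}\mid1\leq i\leq n]$. In $\mathcal P$ the element
\[
(XY)_{i,i}=x_{i,i}y_{i,i}(1+\varepsilon_i),\qquad\varepsilon_i=(x_{i,i}y_{i,i})^{-1}\sum_{k\neq i}x_{i,k}y_{k,i},
\]
is a unit. We may therefore define integers
\[
c^C_{A,B}=\cf{(XY)^C}\qquad(A,B,C\in\tTh).
\]
Every monomial of $(XY)^C$ is a product of integer powers of the elements $x_{i,k}y_{k,j}$, in which the exponents belonging to a given $(i,j)\in\sI$ add up to $c_{i,j}$. Consequently
\begin{equation}\label{weights}
c^C_{A,B}\neq0\quad\Longrightarrow\quad\ro(A)=\ro(C)\ \text{ and }\ \co(A)=\ro(B).
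\end{equation}

\begin{Lem}\label{K}
In $\KZ$ we have $[A][B]=\sum_Cc^C_{A,B}[C]$ for all $A,B\in\tTh$.
\end{Lem}

\begin{proof}
By \eqref{weights} we may assume that $\co(A)=\ro(B)$. For every $m\in\Z$,
\[
c^{C+mI}_{A+mI,B+mI}=\Big\langle(XY)^C\prod_{i=1}^n\sum_{s\geq0}\binom ms\varepsilon_i^s\Big\rangle_{A,B}.
\]
Only those $s$ contribute that are at most the off-diagonal degree of $X^AY^B$, so this is a polynomial in $m$. By \eqref{rule1} it agrees with $P^C_{A,B}(m)$ for large $m$, and hence also for $m=0$.
\end{proof}

Now pass from $\mathcal P$ to the ring
\[
\widetilde\sO=\kk[x_{i,i}^{\pm1},y_{i,i}^{\pm1}][x_{i,j},y_{i,j}\mid i\neq j]\big/(x_{i,j}^q,\ y_{i,j}^q\mid i\neq j).
\]
The monomials $X^AY^B$ with $A,B\in\tTh_h$ supported in $F$ form a $\kk$-basis of $\widetilde\sO$, and in this ring
\begin{equation}\label{expand}
(XY)^C=\sum_{A,B\in\tTh_h}c^C_{A,B}X^AY^B,\qquad
\big((XY)_{i,j}\big)^q=\sum_kx_{i,k}^qy_{k,j}^q=\delta_{i,j}\,x_{i,i}^qy_{i,i}^q.
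\end{equation}
It follows that, for $A,B\in\tTh_h$, the following equalities hold in $\kk$:
\begin{equation}\label{period}
c^C_{A,B}=0\ \text{ if }C\notin\tTh_h,\qquad
c^{C+\Delta}_{A+\Delta,B+\Delta}=c^C_{A,B}\ \text{ if }\Delta=q\diag(\la),\ \la\in\Z^n.
\end{equation}

For $A\in\tTh_h$, let $\bar A$ be obtained by reducing the diagonal entries of $A$ modulo $q$; we call $A$ a lift of $\bar A$. Fu's algebra $\Kh$ is the free $\kk$-module on the symbols $[\bar A]$, with the following product. To multiply $[\bar A]$ by $[\bar B]$, choose lifts with $\co(A)=\ro(B)$, form $[A][B]$ in $\kk\ot\KZ$, and replace each $[C]$ by $[\bar C]$. If no such lifts exist, the product is zero. By Lemma \ref{K}, this says that
\begin{equation}\label{K'}
[\bar A][\bar B]=\sum_{C\in\tTh_h}c^C_{A,B}[\bar C]\qquad\text{whenever }\co(A)=\ro(B).
\end{equation}
Two choices of lifts differ by a common $\Delta$, so the product is well defined by \eqref{period}.

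If $g\in G_h(R)$ and $A\in\tTh_h$, then $g^A$ depends only on $\bar A$. So we can define
\[
\gamma'(g)=\sum_{\bar A}g^A[\bar A]\in R\ot_\kk\Kh.
\]

\begin{Lem}\label{gamma'}
We have $\gamma'(X)\gamma'(Y)=\gamma'(XY)$ in $\sO\ot_\kk\Kh$.
\end{Lem}

\begin{proof}
Let $T$ be the set of matrices in $\tTh_h$ whose row sums all lie in $\{0,\dots,q-1\}$. Each $\bar A$ has exactly one lift in $T$. Given $A$, each $\bar B$ has at most one lift with $\ro(B)=\co(A)$, and $c^C_{A,B}=0$ for all other lifts by \eqref{weights}. Hence \eqref{K'} gives
\[
\gamma'(X)\gamma'(Y)=\sum_{A\in T}\ \sum_{B,C\in\tTh_h}c^C_{A,B}X^AY^B[\bar C].
\]
Since $\sO$ is a quotient of $\widetilde\sO$, \eqref{expand} gives
\[
\gamma'(XY)=\sum_{C\in T}\ \sum_{A,B\in\tTh_h}c^C_{A,B}X^AY^B[\bar C].
\]
The two sums have the same nonzero terms, because $\ro(A)=\ro(C)$ in each such term.
\end{proof}

We can now prove Fu's theorem. Put $Q=\{0,\dots,q-1\}^n$, and recall that $A\{\la\}=\{A+\diag(\la)\}$.

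\begin{Thm}\label{main}
The assignment
\[
A\{\la\}\longmapsto\sum_{\mu\in Q}\binom\mu\la\big[\,\overline{A+\diag(\mu)}\,\big]\qquad(A\in\Th^\pm\cap\Th_h,\ \la\in Q)
\]
defines an isomorphism of $\kk$-algebras $\varphi_h:\uh\to\Kh$.
\end{Thm}

\begin{proof}
By Proposition \ref{uh}, the assignment defines a $\kk$-linear map. It is bijective, because the matrix $\big(\binom\mu\la\big)_{\la,\mu\in Q}$ is unitriangular for the componentwise order. Extend it $\sO$-linearly. For $g\in G_h(\sO)$ and $\mu\in Q$ we have
\[
\sum_{\la\in Q}\binom\mu\la\prod_i(g_{i,i}-1)^{\la_i}=\prod_ig_{i,i}^{\mu_i},
\]
so \eqref{taylorh} gives $\varphi_h(\gamma(g))=\gamma'(g)$. Applying $\varphi_h$ to \eqref{key} and using Lemma \ref{gamma'}, we obtain
\begin{align*}
\sum_{A,B\in\Th_h}(X-1)^A(Y-1)^B\,\varphi_h(\{A\}\{B\})
&=\gamma'(XY)=\gamma'(X)\gamma'(Y)\\
&=\sum_{A,B\in\Th_h}(X-1)^A(Y-1)^B\,\varphi_h(\{A\})\,\varphi_h(\{B\}).
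\end{align*}
The nonzero monomials here form a basis of $\sO$, and $F$ is arbitrary. Therefore $\varphi_h(\{A\}\{B\})=\varphi_h(\{A\})\varphi_h(\{B\})$ for all $A,B\in\Th_h$.
\end{proof}

\begin{Rem}\label{prime}
In \cite{Fu19} the hypothesis is written as $p=\operatorname{char}\kk>0$. That $p$ is prime is implicit there, since $\Kh$ is not defined otherwise. Indeed, let $0<a<q$. If $\la$ and $\mu$ are chosen so that the column and row sums match, Lemma \ref{K} gives
\[
[aE_{1,2}+\diag(\la)]\,[(q-a)E_{1,2}+\diag(\mu)]=\binom qa[qE_{1,2}+\diag(\nu)]
\]
for some $\nu$. The greatest common divisor of the numbers $\binom qa$ ($0<a<q$) is $1$ or a prime. So for composite $p$, the span of the $[A]$ with $A\in\tTh_h$ is not closed under multiplication.
\end{Rem}

\end{document}
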